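\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Jt}{\widetilde{\mathcal{J}}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the stability theorems for closed characteristics\\
on symmetric compact convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sigma=-\Sigma$ be a compact convex hypersurface in $\R^{2n}$ with
finitely many closed characteristics. W.~Wang showed that $n-1$ or more of them
are non-hyperbolic, and that two or more are elliptic when their number is
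$n\ge2$. We give a short proof of both theorems, the first with the sharper bound
$2\lfloor n/2\rfloor$. It starts from the minimax theorem of Ekeland and Hofer
and then works directly with one quadratic form. It needs no Maslov-type index,
symplectic normal forms, splitting numbers, critical modules or resonance
relations.}
\end{abstract}

{\bf Running title}: A short proof of stability

\section{Introduction and main results}

Write $\Hc(2n)$ for the class of compact $C^2$ hypersurfaces
$\Sigma\subset\R^{2n}$ which bound a strictly convex neighborhood of the origin.
As is customary in this subject (cf.\ \cite{LoZ}), strict convexity includes
non-vanishing of the Gaussian curvature. The subclass defined by $\Sigma=-\Sigma$
is written $\SH(2n)$. Fix $\alpha\in(1,2)$, and let $H$ be the positively
homogeneous function of degree $\alpha$ which equals $1$ on $\Sigma$. Its Hessian
is positive definite away from the origin. A {\it closed characteristic} on
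$\Sigma$ is a pair $(\tau,y)$ with $\tau>0$ and
\begin{equation}\label{ham}
\dot y=JH'(y),\qquad H(y)=1,\qquad y(\tau)=y(0),\qquad\text{where }
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
It is {\it prime} when $y$ has no smaller positive period. Closed characteristics
with different images are {\it geometrically distinct}, and $\Jt(\Sigma)$ stands
for the set of these images.

Given a prime $(\tau,y)$, let $\gamma(t)$, with $\gamma(0)=I_{2n}$, be the
fundamental matrix of
\begin{equation}\label{lin}
\dot w=JA(t)w,\qquad A(t)=H''(y(t)).
\end{equation}
The {\it Floquet multipliers} of $y$ are the eigenvalues of the symplectic matrix
$\gamma(\tau)$, counted with algebraic multiplicity. They are independent of
$\alpha$, and at least two of them equal $1$. Let $s(y)$ be the number of
multipliers of modulus less than $1$, so that $2n-2s(y)$ multipliers lie on the
unit circle. Then $y$ is {\it elliptic} if $s(y)=0$, and {\it hyperbolic} if
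$s(y)=n-1$.

In \cite{LoZ} of 2002, Long and Zhu established the common index jump theorem.
One of its consequences is that every $\Sigma\in\Hc(2n)$ with
${}^\#\Jt(\Sigma)<\infty$ carries an elliptic closed characteristic. In
\cite{LLZ} of the same year, Liu, Long and Zhu obtained ${}^\#\Jt(\Sigma)\ge n$
for $\Sigma\in\SH(2n)$; see \cite{GiM} of Ginzburg and Macarini for a
generalization. In \cite{Wan} of 2008, Wang proved Theorem~\ref{t1} below with the
bound $n-1$, and Theorem~\ref{t2}. The bound $2\lfloor n/2\rfloor$ is due to
H.~Liu, Long and Wang \cite{LLW}, and H.~Liu \cite{Liu} extended it to cyclic
symmetries. Hu and Ou \cite{HuO} found two elliptic closed characteristics on
every $\Sigma\in\Hc(2n)$ with $n\ge2$ and ${}^\#\Jt(\Sigma)<\infty$; see also
\cite{LiO}. For smooth convex $\Sigma$ without any symmetry, Floer theory now
shows that ${}^\#\Jt(\Sigma)\ge n$ (\c{C}ineli, Ginzburg and G\"urel \cite{CGG}),
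and that a hyperbolic orbit forces ${}^\#\Jt(\Sigma)=\infty$ (the same authors
with Mazzucchelli \cite{CGGM}).

The purpose of this article is a simpler proof of the following two results.

\begin{theorem}\label{t1}
If $\Sigma\in\SH(2n)$ and ${}^\#\Jt(\Sigma)<\infty$, then at least
$2\lfloor n/2\rfloor\ge n-1$ elements of $\Jt(\Sigma)$ are non-hyperbolic.
\end{theorem}

\begin{theorem}\label{t2}
If $\Sigma\in\SH(2n)$ and ${}^\#\Jt(\Sigma)=n\ge2$, then at least two elements of
$\Jt(\Sigma)$ are elliptic.
\end{theorem}

We keep the strategy of \cite{LoZ}, \cite{LLZ} and \cite{Wan}. One looks for $n$
consecutive minimax levels of which a symmetric orbit occupies at most one, and a
pair of distinct orbits $\pm y$ at most two. In the earlier proofs this rests on
the iteration theory of the Maslov-type index \cite{Lon2}, with its normal forms
and splitting numbers. It uses the full common index jump theorem, and a further
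inequality for symmetric orbits (Lemma 4.2 of \cite{Wan}, going back to
\cite{LLZ}). To detect non-hyperbolicity, \cite{Wan} also uses the resonance
between action and mean index. Two observations replace these tools.

First, Ekeland's index is defined, and monotone, on time intervals of every
length. Along a symmetric orbit $A(t)$ has period $\tau/2$. In \cite{LLZ} and
\cite{GiM} the half period serves to prove the inequality just mentioned. Here we
take the index jump itself in steps of $\tau/2$, and monotonicity makes that
inequality unnecessary. Moreover we need only a weak form of the jump, which
involves no nullities and follows by counting integers in intervals
(Lemma~\ref{jump}). Second, one explicit family of test loops gives a two-sided
index estimate (Lemma~\ref{double}) which detects both ellipticity and
non-hyperbolicity.

In \S2 we state the theorem of Ekeland and Hofer. It holds without symmetry, says
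nothing about stability, and is the only result on closed characteristics that we
quote. In \S3 we prove all the facts about the index that are used, including the
classical ones. The two theorems are deduced in \S4.

Throughout, $\N=\{1,2,\dots\}$, and $\lfloor a\rfloor$ and $\lceil a\rceil$ are
the floor and the ceiling of $a$. The Euclidean product on $\R^{2n}$ is $a\cdot b$,
and the Hermitian product on $\C^{2n}$ is $\langle a,b\rangle$.

\section{Variational setting for closed characteristics}

Let $y$ solve (\ref{ham}), and let $A$ be as in (\ref{lin}). For {\it every} real
$T>0$, consider the space
\[
X_T=\{x\in W^{1,2}([0,T],\R^{2n})\mid x(0)=x(T)=0\},
\]
normed by $\|\dot x\|_{L^2}$, and Ekeland's symmetric bilinear form
\begin{equation}\label{form}
Q_T(x,z)=\int_0^T\big(x+A^{-1}J\dot x\big)\cdot J\dot z\,dt .
\end{equation}
This is a compact perturbation of a coercive form. Hence $X_T$ is the
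$Q_T$-orthogonal sum $E_-\oplus E_0\oplus E_+$ of a negative space, the kernel and
a positive space, and the numbers
\[
i(y,T)=\dim E_-,\qquad \nu(y,T)=\dim E_0
\]
are finite. The largest dimension of a subspace on which $Q_T$ is negative
definite is $i(y,T)$. The largest dimension of one on which $Q_T\le0$ is
$i(y,T)+\nu(y,T)$.

By (\ref{form}), an element $x\in X_T$ lies in $E_0$ exactly when
$x+A^{-1}J\dot x$ is a constant $c$, that is, when $x-c$ solves (\ref{lin}). Since
(\ref{lin}) has no nonzero constant solution,
\[
\nu(y,T)=\dim\ker(\gamma(T)-I_{2n})\le 2n .
\]
If $T$ is a period of $y$, then $\nu(y,T)\ge1$, because $\dot y$ solves
(\ref{lin}). Adding a constant to $x$ does not change (\ref{form}), so $X_T$ may
also be viewed as the space of $T$-periodic curves modulo constants. Thus, when
$T$ is a period of $y$, neither $i$ nor $\nu$ changes under a time shift of $y$.

\begin{theorem}[Ekeland--Hofer]\label{EH}
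Let $\Sigma\in\Hc(2n)$ and ${}^\#\Jt(\Sigma)<\infty$. There are closed
characteristics $(T_k,z_k)$, $k\in\N$, not necessarily prime, such that
$T_1<T_2<T_3<\cdots$ and
\begin{equation}\label{level}
i(z_k,T_k)\le 2k-2<i(z_k,T_k)+\nu(z_k,T_k).
\end{equation}
\end{theorem}

This goes back to \cite{EkH}. It is Proposition V.3.3 together with Theorem V.3.4
of \cite{Eke2}, restated as Theorems 1.5 and 1.6 of \cite{LoZ}. These sources
speak of critical points of the dual action
\[
\Phi(u)=\int_0^1\Big(\tfrac12Ju\cdot\Pi u+H^*(-Ju)\Big)dt,\qquad \int_0^1u\,dt=0,
\]
with critical values $c_1<c_2<\cdots<0$. Here $\Pi u$ is a primitive of $u$ and
$H^*$ is the Fenchel transform of $H$. To pass to our notation, note that $(T,y)$
corresponds to the critical point $u=\frac{d}{dt}\big(T^{1/(\alpha-2)}y(Tt)\big)$.
Its value $\Phi(u)=-(1-\frac\alpha2)T^{\alpha/(\alpha-2)}$ is a strictly
increasing function of $T$ alone. The Hessian of $\Phi$ at $u$, evaluated on
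$\frac{d}{dt}\big(x(Tt)\big)$ with $x\in X_T$, is $Q_T(x,x)$.

\section{An elementary treatment of the iterated index}

Fix a prime closed characteristic $(\tau,y)$ on $\Sigma\in\Hc(2n)$, and a period
$\sigma$ of $A$ with $\tau\in\sigma\N$. We abbreviate $i(T)=i(y,T)$,
$\nu(T)=\nu(y,T)$ and $s=s(y)$. The first two lemmas are due to Ekeland
(\cite{Eke1}, and Chapter I of \cite{Eke2}). The second is his version of the
formula of Bott \cite{Bot}.

\begin{lemma}\label{mono}
If $0<T<T'$, then $i(T)+\nu(T)\le i(T')$.
\end{lemma}

\begin{proof}
Extend the elements of $E_-\oplus E_0\subset X_T$ by zero. This gives a subspace
$W\subset X_{T'}$ on which $Q_{T'}\le0$. If $x\in W$ has no component in the
negative space of $Q_{T'}$, then $x$ lies in the kernel of $Q_{T'}$. So $x-c$
solves (\ref{lin}) for some constant $c$. This solution is constant on $[T,T']$,
hence is zero, and therefore $x=0$. Thus $W$ projects injectively to the negative
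space of $Q_{T'}$.
\end{proof}

\begin{lemma}\label{bott}
There is a lower semicontinuous function $f:\R/\Z\to\{0,1,2,\dots\}$, locally
constant outside a finite set, such that $f(0)\ge n$ and
\begin{equation}\label{bottf}
i(m\sigma)+n=\sum_{l=0}^{m-1}f(l/m),\qquad m\in\N .
\end{equation}
\end{lemma}

\begin{proof}
Put $B=-JA^{-1}J$ and $K=\frac{\sigma}{2\pi}\sqrt{-1}\,J$. Then $B$ is positive
definite, $K$ is Hermitian with the $n$-fold eigenvalues
$\pm\frac{\sigma}{2\pi}$, and $Q_T(x,z)=\int_0^T(B\dot x-Jx)\cdot\dot z\,dt$. Let
$e_\lambda(t)=\exp(2\pi\sqrt{-1}\,\lambda t/\sigma)$. For
$\theta\in\R\setminus\Z$ define a Hermitian form on $L^2(\R/\sigma\Z,\C^{2n})$ by
\[
q_\theta(v)=\frac1\sigma\int_0^\sigma\langle Bv,v\rangle\,dt
+\sum_{k\in\Z}\frac{\langle Kv_k,v_k\rangle}{k+\theta},
\qquad v=\sum_{k\in\Z}v_ke_k .
\]
Define $q_0$ on the subspace $\{v_0=0\}$ by the same formula without the term
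$k=0$. All these forms are compact perturbations of coercive ones. Let $f(\theta)$
be the index of $q_\theta$ for $\theta\notin\Z$. It depends only on $\theta$
modulo $\Z$, since $q_{\theta+1}(v)=q_\theta(e_1v)$. Let $f(0)$ be $n$ plus the
index of $q_0$.

For $x$ in the complexification of $X_{m\sigma}$, sort the Fourier modes of
$\dot x$ by their frequencies modulo $\Z$. This gives
$\dot x=\sum_{l=0}^{m-1}e_{l/m}v^l$, where the $v^l$ are $\sigma$-periodic and are
subject only to $v^0_0=0$. As $B$ is $\sigma$-periodic, the summands do not
interact, and $Q_{m\sigma}(x,x)=m\sigma\sum_lq_{l/m}(v^l)$. This proves
(\ref{bottf}).

On $\R\setminus\Z$ the form $q_\theta$ is norm continuous in $\theta$. So $f$ is
lower semicontinuous there, and is locally constant wherever $q_\theta$ has no
kernel. Suppose $v\ne0$ is in the kernel, and let $x$ be the primitive of
$e_\theta v$ with $x(t+\sigma)=e_\theta(\sigma)x(t)$. Then $B\dot x-Jx=0$, which is
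(\ref{lin}). Hence $e_\theta(\sigma)$ is an eigenvalue of $\gamma(\sigma)$. This
happens for only finitely many $\theta$ modulo $\Z$.

It remains to check semicontinuity at $0$. Let $W$ be the negative space of $q_0$.
For $\theta\ne0$, let $V$ be the $n$-dimensional negative eigenspace of $K/\theta$,
viewed as a space of constant functions. Since $q_\theta\to q_0$ on $W$, there are
$\delta,C>0$ such that for all small $\theta\neq0$, $w\in W$ and $c\in V$,
\[
q_\theta(w+c)\le-\delta\|w\|^2+C\|w\|\,|c|
+\Big(C-\frac{\sigma}{2\pi|\theta|}\Big)|c|^2 .
\]
For $|\theta|$ small enough the right side is negative unless $w=c=0$. Then
$f(\theta)\ge\dim W+n=f(0)$.
\end{proof}

By (\ref{bottf}), the {\it mean index per unit time} exists:
\[
\mu=\lim_{m\to\infty}\frac{i(m\sigma)}{m\sigma}
=\frac1\sigma\int_0^1f(\theta)\,d\theta .
\]

Estimates like the next one are known from the Maslov-type theory; see \cite{LiL},
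\S2 of \cite{LoZ}, and \cite{Lon1} for hyperbolic orbits. We argue with broken
solutions instead, much as Ballmann, Thorbergsson and Ziller \cite{BTZ} do for
closed geodesics.

\begin{lemma}\label{double}
For every $T\in\tau\N$,
\begin{equation}\label{two}
i(T)+\nu(T)+s+1\ \le\ \mu T\ \le\ i(T)+2n-s .
\end{equation}
In particular $\mu\tau\ge s+2$.
\end{lemma}

\begin{proof}
Let $P=\gamma(T)$. For $v\in\R^{2n}$ define $x_v\in X_{2T}$ by
\[
x_v(t)=\gamma(t)v-v,\qquad x_v(T+t)=Pv-\gamma(t)v,\qquad 0\le t\le T .
\]
The function $x_v+A^{-1}J\dot x_v$ equals $-v$ on $(0,T)$ and $Pv$ on $(T,2T)$.
Therefore
\begin{equation}\label{test}
Q_{2T}(x_v,z)=-(v+Pv)\cdot Jz(T)\quad\text{for } z\in X_{2T},
\qquad Q_{2T}(x_v,x_v)=-2\,v\cdot JPv .
\end{equation}
So $x_v$ is $Q_{2T}$-orthogonal to $Y=\{z\in X_{2T}\mid z(T)=0\}$. The subspace
$Y$ has codimension $2n$, and $Q_{2T}|_Y=Q_T\oplus Q_T$.

We now choose $v$. By Euler's identity $Ay=(\alpha-1)H'(y)$, the curve
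$y+(\alpha-2)t\dot y$ solves (\ref{lin}), as does $\dot y$. Hence
\[
P\dot y(0)=\dot y(0),\qquad Py(0)=y(0)+(\alpha-2)T\dot y(0).
\]
Let $S$ be the $s$-dimensional stable space of $P$. Take $e\in S$ and
$v'\in S+\R y(0)+\R\dot y(0)$. As $r\to\infty$, $P^re$ decays exponentially and
$P^rv'$ grows at most linearly. Since $e\cdot Jv'=P^re\cdot JP^rv'$ for all $r$,
we get $e\cdot Jv'=0$. Also $y\cdot J\dot y=-y\cdot H'(y)=-\alpha$. For
$v=e+ay(0)$ with $e\in S$ and $a\in\R$, it follows that
\[
Q_{2T}(x_v,x_v)=-2\alpha(2-\alpha)Ta^2\le0,\qquad
x_v(T)=(Pe-e)+a(\alpha-2)T\dot y(0).
\]
Because $\dot y(0)\notin S$, the vector $x_v(T)$ vanishes only if $a=0$ and $e=0$.
So these $x_v$ form a space $Z$ of dimension $s+1$ with $Z\cap Y=0$. On $Z$ we have
$Q_{2T}\le0$, and on its $s$-dimensional subspace $Z_0=\{a=0\}$ we have
$Q_{2T}=0$.

Adding $Z$ to a maximal nonpositive subspace of $Y$ gives
\[
i(2T)+\nu(2T)\ge 2\big(i(T)+\nu(T)\big)+s+1 .
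\]
On $Y\oplus Z_0$, which has codimension $2n-s$, the index of $Q_{2T}$ is $2i(T)$.
This gives
\[
i(2T)\le 2i(T)+2n-s .
\]
If $L(T)$ and $R(T)$ denote the outer members of (\ref{two}), we have shown that
$L(T)\le L(2T)/2$ and $R(T)\ge R(2T)/2$ for all $T\in\tau\N$. Both $2^{-r}L(2^rT)$
and $2^{-r}R(2^rT)$ tend to $\mu T$, so (\ref{two}) follows. The last assertion
holds because $\nu(\tau)\ge1$.
\end{proof}

For $N\in\N$, let $t(N)$ be a multiple of $2\sigma$ nearest to $2N/\mu$. The
following weak form of the index jump of Long and Zhu \cite{LoZ} is all that we
need.

\begin{lemma}\label{jump}
There are $\varepsilon>0$ and a finite set $\Lambda\subset\R$ containing
$1/(\sigma\mu)$ with the following property. If $N\in\N$ and
$\dist(N\lambda,\Z)<\varepsilon$ for all $\lambda\in\Lambda$, then
$t(N)\ge2\sigma$ and
\begin{equation}\label{jumpf}
|\mu t(N)-2N|<1,\qquad i\big(t(N)-\sigma\big)\le 2N-2n,\qquad
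i\big(t(N)+\sigma\big)\ge 2N .
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ of Lemma~\ref{bott} is the sum of the indicator functions of the
sets $\{f\ge h\}$, $h\in\N$. These sets are open, have finitely many components,
and are empty for large $h$. Hence
\[
f=c+\chi_1+\dots+\chi_p ,
\]
where $c$ is an integer and $\chi_r$ is the indicator function of the image in
$\R/\Z$ of an open interval $(a_r,b_r)$ with $0<b_r-a_r\le1$. Put
$\Delta=\sigma\mu=c+\sum_r(b_r-a_r)$. Let $\Lambda$ consist of $1/\Delta$ and all
the numbers $a_r/\Delta$ and $b_r/\Delta$.

Let $N$ satisfy the hypothesis, and put $M=t(N)/\sigma\in2\Z$. Then
$|M-2N/\Delta|<2\varepsilon$. For small $\varepsilon$ this gives $M\ge2$ and the
first inequality of (\ref{jumpf}). It also shows that $Ma_r$ and $Mb_r$ differ
from their nearest integers $a_r'$ and $b_r'$ by $O(\varepsilon)$, with constants
independent of $N$. So for small $\varepsilon$,
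\begin{equation}\label{total}
cM+\sum_r(b_r'-a_r')=2N ,
\end{equation}
since both sides are integers equal to $M\Delta+O(\varepsilon)$. For small
$\varepsilon$ we also have
\[
\lfloor(M\pm1)a_r\rfloor=a_r'+\lfloor\pm a_r\rfloor,\qquad
\lceil(M\pm1)b_r\rceil=b_r'+\lceil\pm b_r\rceil .
\]
Indeed, the error $Ma_r-a_r'$ is zero if $a_r\in\Z$, and is otherwise smaller in
modulus than $\dist(a_r,\Z)$. The same applies to $b_r$.

The sum $S_r(m)=\sum_{l=0}^{m-1}\chi_r(l/m)$ counts the integers in
$(ma_r,mb_r)$, so it equals $\lceil mb_r\rceil-\lfloor ma_r\rfloor-1$. Therefore
\begin{align*}
S_r(M+1)&=b_r'-a_r'+{}^\#\big(\Z\cap(a_r,b_r)\big)=b_r'-a_r'+\chi_r(0),\\
S_r(M-1)&=b_r'-a_r'-{}^\#\big(\Z\cap[a_r,b_r]\big)\le b_r'-a_r'-\chi_r(0).
\end{align*}
Summing over $r$ and using (\ref{bottf}) and (\ref{total}), we obtain
\[
i\big((M+1)\sigma\big)+n=2N+f(0),\qquad i\big((M-1)\sigma\big)+n\le2N-f(0).
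\]
Since $f(0)\ge n$, the lemma follows.
\end{proof}

\section{Proofs of the main theorems}

From now on $\Sigma\in\SH(2n)$ and ${}^\#\Jt(\Sigma)<\infty$. Let $(\tau,y)$ be a
prime closed characteristic. Since $H$ is even, $(\tau,-y)$ is one too. It has the
same matrix $A(t)$, and so the same indices and multipliers. Call $y$
{\it symmetric} if $y$ and $-y$ have the same image. In that case uniqueness of
solutions gives $-y(t)=y(t+t_0)$ for some $t_0\in(0,\tau)$. Then $2t_0$ is a
period of $y$, so $t_0=\tau/2$. Thus $\tau/2$ is a period of $A$.

Let $(\tau_1,y_1),\dots,(\tau_q,y_q)$ represent the prime closed characteristics
up to time shift {\it and sign}. Put
\[
(\sigma_j,\kappa_j)=
\begin{cases}(\tau_j/2,\ 1)&\text{if $y_j$ is symmetric,}\\
(\tau_j,\ 2)&\text{otherwise.}\end{cases}
\]
The curves $\pm y_j$ account for exactly $\kappa_j$ elements of $\Jt(\Sigma)$. In
Theorem~\ref{EH} we may assume that $z_k=y_{\rho(k)}$ for a map
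$\rho:\N\to\{1,\dots,q\}$. Then $T_k\in\tau_{\rho(k)}\N$.

Apply \S3 to $y_j$ with $\sigma=\sigma_j$, and denote the resulting objects by
$s_j$, $\mu_j$, $t_j(N)$, $\Lambda_j$ and $\varepsilon_j$. Set
\[
\eta(N)=\max\big\{\dist(N\lambda,\Z)\mid
\lambda\in\Lambda_1\cup\dots\cup\Lambda_q\big\},\qquad
\varepsilon_0=\min\{\tfrac12,\varepsilon_1,\dots,\varepsilon_q\}.
\]
Call an integer $N\ge n$ {\it admissible} if $\eta(N)<\varepsilon_0$. For such
$N$, (\ref{jumpf}) holds for all $j$ at once. By Dirichlet's theorem on
simultaneous approximation, there is a sequence of integers along which
\begin{equation}\label{dir}
N\to\infty,\qquad\eta(N)\to0 .
\end{equation}
In particular admissible integers exist. In the next two claims $N$ is admissible
and
\[
W(N)=\{N-n+1,\dots,N\}.
\]

\begin{claim}\label{c1}
Let $k\in W(N)$ and $j=\rho(k)$. Then either $T_k=t_j(N)$, or $y_j$ is not
symmetric and $T_k=t_j(N)-\tau_j$. Consequently $\rho$ takes each value $j$ at
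most $\kappa_j$ times on $W(N)$.
\end{claim}

\begin{proof}
By (\ref{level}) we have $i(y_j,T_k)<2N$ and $i(y_j,T_k)+\nu(y_j,T_k)>2N-2n$.
Lemma~\ref{mono} and (\ref{jumpf}) then force
\[
t_j(N)-\sigma_j\le T_k<t_j(N)+\sigma_j .
\]
Recall that $t_j(N)\in2\sigma_j\N$. If $\tau_j=2\sigma_j$, the only multiple of
$\tau_j$ in this range is $t_j(N)$. If $\tau_j=\sigma_j$, there is also
$t_j(N)-\tau_j$. The last assertion holds because the $T_k$ are distinct.
\end{proof}

\begin{claim}\label{c2}
The orbit $y_{\rho(N)}$ is elliptic. If $k\in W(N)$ and $y_{\rho(k)}$ is
hyperbolic, then $2k=2N-n+1$.
\end{claim}

\begin{proof}
Let $k\in W(N)$ and $j=\rho(k)$. Combining (\ref{level}) with (\ref{two}) gives
\begin{equation}\label{key}
2k+s_j\ \le\ \mu_jT_k\ \le\ 2k+2n-2-s_j .
\end{equation}
By Claim~\ref{c1} and (\ref{jumpf}), $\mu_jT_k\le\mu_jt_j(N)<2N+1$. For $k=N$ this
yields $s_j=0$.

Suppose now that $s_j=n-1$. Then (\ref{key}) gives
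$\mu_jT_k=2k+n-1\ge2N-n+1$. On the other hand $\mu_j\tau_j\ge n+1$ by
Lemma~\ref{double}, so $\mu_j\big(t_j(N)-\tau_j\big)<2N-n$. Hence $T_k=t_j(N)$ by
Claim~\ref{c1}. By (\ref{jumpf}) the integer $2k+n-1$ differs from $2N$ by less
than $1$, so it equals $2N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Fix an admissible $N$. The equation $2k=2N-n+1$ has one integer solution if $n$ is
odd, and none if $n$ is even. By Claim~\ref{c2}, $y_{\rho(k)}$ is therefore
non-hyperbolic for at least $2\lfloor n/2\rfloor$ of the $n$ elements $k$ of
$W(N)$. Claim~\ref{c1} now gives
\[
\sum_{y_j\ \text{non-hyperbolic}}\kappa_j\ \ge\ 2\lfloor n/2\rfloor .
\]
The left side is the number of non-hyperbolic elements of $\Jt(\Sigma)$.
\end{proof}

For the second theorem we reverse the signs of the approximation errors, an idea
from the proof of Theorem 1.4 of \cite{LoZ}.

\begin{proof}[\bf Proof of Theorem \ref{t2}]
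By Claim~\ref{c2} some $y_j$, say $y_1$, is elliptic. Suppose that it is the only
elliptic element of $\Jt(\Sigma)$. Since $-y_1$ is elliptic as well, $y_1$ is
symmetric. As $\sum_j\kappa_j=n\ge2$, we have $q\ge2$.

Let $N$ be any admissible integer. Claim~\ref{c2} gives $\rho(N)=1$. Since $W(N)$
has $n=\sum_j\kappa_j$ elements, Claim~\ref{c1} shows that $\rho$ takes each value
$j$ exactly $\kappa_j$ times on $W(N)$. So each of the periods allowed by
Claim~\ref{c1} does occur. In particular
\begin{equation}\label{order}
T_{N-n+1}\le t_2(N)<t_1(N)=T_N .
\end{equation}
Thus $d(N)=t_1(N)-t_2(N)$ is positive for every admissible $N$.

Fix an admissible $N_0$, and let $N$ run through the sequence (\ref{dir}).
Eventually $N-N_0\ge n$ and
\[
\eta(N-N_0)\le\eta(N)+\eta(N_0)<\varepsilon_0\le\tfrac12 .
\]
Then $N-N_0$ is admissible. Moreover, since $t_j(N)/(2\sigma_j)$ is the integer
nearest to $N/(\sigma_j\mu_j)$, the same inequality gives
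\begin{equation}\label{add}
t_j(N-N_0)=t_j(N)-t_j(N_0).
\end{equation}
As $N_0\ge n$, we get from (\ref{order}) and (\ref{add}) that
\[
t_2(N)>T_{N-N_0}=t_1(N-N_0)=t_1(N)-t_1(N_0).
\]
Hence $0<d(N)<t_1(N_0)$. But $d(N)=2N(1/\mu_1-1/\mu_2)+o(1)$ along (\ref{dir}), so
boundedness forces $\mu_1=\mu_2$ and $d(N)\to0$. By (\ref{add}),
\[
d(N-N_0)=d(N)-d(N_0)\longrightarrow-d(N_0)<0 .
\]
This contradicts the positivity of $d$ at the admissible integers $N-N_0$.
\end{proof}

\end{document}
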